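# Trapped surfaces in cosmological spacetimes without spherical symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give sufficient conditions, in terms of excess mass and size, for future trapped surfaces in cosmological initial data with no symmetry. They involve only a bounded region and need no boundary condition. The first requires an excess mass asymptotically equal to half the proper thickness of the region, and the factor one half is optimal. The second, when specialized to spherical data, is necessary as well as sufficient. Without symmetry the mass must be present in every direction, and the matter must extend through an additional outer collar. Counterexamples show that neither requirement can be dropped.

## I. INTRODUCTION

Malec and Ó Murchadha [1] studied spherical lumps in the three homogeneous cosmologies, on slices with constant $\operatorname{tr}K=3H$. Let $M$ be the mass inside a centered sphere in excess of the critical density $\rho_c=3H^2/8\pi$. Let $P$ be the enclosed radial momentum, $L$ the proper radius and $A$ the area. Under energy conditions, both of their theorems deduce a future trapped surface from

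$$M-P\ \ge\ L+\frac{HA}{4\pi}. \tag{1}$$

(Measuring from $\rho_c$ absorbs their volume terms.) They suggested that (1) is part of a statement about nonspherical data.

The related criteria in [2,3] assume spherical symmetry. Those in [4] assume conformal flatness or axial symmetry. For general data the basic result is that of Schoen and Yau [5], extended in [6,7]. It needs an untrapped boundary, and no maximal data satisfy its hypotheses [7]. It also does not distinguish future from past horizons. Indeed, a large ball in the flat expanding universe meets its density condition but contains no future trapped surface. The criteria of [8] compare quasilocal masses and also need an untrapped boundary.

Here we remove the symmetry from (1) and still obtain a surface that is future trapped at every point. Theorem 1 replaces (1) by

$$M\ \ge\ \frac L2+\frac{HA}{4\pi}+\frac{A}{5L},$$

with suitably defined $M$, $L$ and $A$, on any slice with $\operatorname{tr}K\le 3H$. Theorem 2 allows a general radial profile of matter, and in spherical symmetry it detects every trapped sphere. Both apply to maximal and time-symmetric data. Theorem 3 shows that the literal nonspherical version of (1) is false.

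We use surfaces of prescribed expansion, the analogue for initial data of Gromov's $\mu$-bubbles [9]. They were introduced in [10], where they give width estimates for toroidal bands. We combine them with the length estimate of [5,11], and with a flux argument of the kind used for area–charge inequalities [12]. The new step is to confine such a surface to the region where its prescribed expansion is negative.

The rest of this section fixes notation. Section II proves the criteria, Section III gives examples and counterexamples, and Section IV discusses the results.

All data are smooth and obey the constraints

$${}^{(3)}\mathcal R-K_{ij}K^{ij}+(\operatorname{tr}K)^2=16\pi\rho,\qquad \nabla_iK^{ij}-\nabla^j\operatorname{tr}K=-8\pi J^j .$$

A surface with outward unit normal $\nu$ and mean curvature $p$ has expansion

$$\theta=p+\operatorname{tr}K-K(\nu,\nu).$$

As in [1], it is called *trapped* if $\theta<0$ everywhere on it. Given a constant $H$, put

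$$\rho_*=\rho-\rho_c-|J| .$$

A *shell* is a region $\Omega\cong S^2\times[0,1]$ with inner boundary $S_0$ and outer boundary $S_1$. Its *thickness* is the distance between them. A *cross-section* is either $S_1$ or a closed connected surface embedded in the interior that separates $S_0$ from $S_1$. Its normal points away from the side containing $S_0$.

A *radial function* is a smooth $l:\Omega\to[0,W]$ with $|\nabla l|\le1$, $l^{-1}(0)=S_0$ and $l^{-1}(W)=S_1$. Smoothing the distance gives one for every $W$ less than the thickness [13]. Primes denote derivatives with respect to $l$.

## II. MAIN CALCULATIONS

For a function $\Theta$ and a unit vector $\nu$ define

$$Q=8\pi(\rho-J\cdot\nu)+\tfrac34\Theta^2-\Theta\operatorname{tr}K+\partial_\nu\Theta. \tag{2}$$

On a surface, $\nu$ is taken to be the normal. We write $\nabla^\top l=\nabla l-(\partial_\nu l)\nu$.

**Lemma 1.** Let $S_-$ be a cross-section lying strictly inside a cross-section $S_+$. Let $\Theta$ be smooth between them, with $\theta<\Theta$ on $S_-$ and $\theta>\Theta$ on $S_+$. Then between them there is a cross-section $\Sigma$ with $\theta=\Theta$ whose Gauss curvature $\kappa$ satisfies

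$$\int_\Sigma\left(|\nabla\phi|^2+\kappa\phi^2\right)\ge\int_\Sigma Q\phi^2\quad\text{for all }\phi. \tag{3}$$

In particular $\int_\Sigma Q\le4\pi$.

**Lemma 2.** Let a cross-section $\Sigma$ satisfy (3), and let $l$ be a radial function. Suppose that $Q\ge q(l)|\nabla^\top l|$ on $\Sigma\cap\{a\le l\le b\}$, with $q\ge0$ continuous. If

$$\int_a^b q\psi^2\,dl>\frac43\int_a^b\psi'^2\,dl\quad\text{for some smooth }\psi\text{ with }\psi(a)=\psi(b)=0, \tag{4}$$

then $\Sigma$ cannot meet both $\{l\le a\}$ and $\{l\ge b\}$.

**Lemma 3.** Let $\Theta=\Theta(l)$ be smooth on $(0,W]$ and tend to $+\infty$ as $l\to0$. Suppose that $\int_\Sigma Q>4\pi$ for every cross-section $\Sigma$.

(i) Every cross-section has a point where $\theta\le\Theta$.

(ii) Suppose also that on the *collar* $L\le l\le W$ we have $\Theta<0$ and $Q\ge q(l)|\nabla^\top l|$ for all $\nu$, where $q\ge0$ is continuous and satisfies (4) on $[L,W]$. Then the collar contains a trapped cross-section.

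We postpone the proofs of the lemmas and first derive the criteria from them. The functions $\Theta$ will come from the Riccati equation

$$h'=-e-\tfrac34h^2, \tag{5}$$

where $e(l)$ is given. Suppose that $h$ solves (5) on $(0,L]$ with $lh$ bounded, and that $f$ is Lipschitz with $f(0)=0$. Integration by parts gives

$$I[f]:=\int_0^L\left(ef^2-\tfrac43f'^2\right)dl-2Hf(L)^2=-\big(h(L)+2H\big)f(L)^2-\tfrac43\int_0^L\left(f'-\tfrac34hf\right)^2dl. \tag{6}$$

**Theorem 1.** Let $H\ge0$, and let $\operatorname{tr}K\le3H$ on a shell $\Omega$. Suppose that there are positive numbers $\mu$, $A$, $L$ such that

1. $\int_\Sigma\rho_*\ge\mu$ for every cross-section $\Sigma$;
2. $\rho_*\ge\mu/A$ throughout $\Omega$;
3. the thickness of $\Omega$ exceeds $L+\sqrt{\pi A/3}$.

If $M=\mu L$ satisfies

$$M\ \ge\ \frac L2+\frac{HA}{4\pi}+\frac{A}{5L}, \tag{7}$$

then $\Omega$ contains a trapped cross-section.

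Here $\mu$ is a lower bound for the excess mass per unit length. By the coarea formula, the layer $l\le L$ holds an excess mass of at least $M$. In a spherical shell with constant mass per unit length, $A$ can be taken to be the largest area of a centered sphere.

**Proof of Theorem 1.** Choose a radial function with $W>L+\sqrt{\pi A/3}$. By (7), $\mu>\frac12$ and

$$e_0:=\frac{4\pi(2\mu-1)}A\ \ge\ \frac{2H}L+\frac{8\pi}{5L^2}\ >\ e:=\frac{2H}L+\frac5{L^2}.$$

For this constant $e$, equation (5) has the decreasing solution $h=\frac43\omega\cot\omega l$ on $(0,\pi/\omega)$, where $\omega^2=\frac34e$.

Take $f=t(4-3t)$ with $t=l/L$. Then $\int f^2dl=17L/15$, $\int f'^2dl=4/L$ and $f(L)=1$, so

$$I[f]=\frac{4H}{15}+\frac1{3L}>0 .$$

If $L<\pi/\omega$, then (6) gives $h(L)+2H<0$. Otherwise $h\to-\infty$ at $\pi/\omega\le L$. In both cases $h+2H$ changes sign before $l=L$.

Let $\chi$ be smooth with $0\le\chi'\le1$, $\chi(x)=x$ for $x\ge0$, and $\chi(x)=-\epsilon$ for $x\le-2\epsilon$. Set $\Theta=\chi(h+2H)$, and continue it by the constant $-\epsilon$. For small $\epsilon>0$ we have $\Theta=-\epsilon$ on $[L,W]$.

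Note that $8\pi(\rho-J\cdot\nu)\ge8\pi\rho_*+3H^2$. Where $\Theta\ge0$, the bound $\operatorname{tr}K\le3H$ gives

$$Q\ \ge\ 8\pi\rho_*+\tfrac34(\Theta-2H)^2-|h'|\ =\ 8\pi\rho_*-e .$$

Where $\Theta<0$, we have $|\Theta|\le\epsilon$ and $|\Theta'|\le e+3(H+\epsilon)^2$. There $Q\ge8\pi\rho_*-e-O(\epsilon)$, uniformly on $\Omega$.

Assumption 2 gives $e_0\le(1-\frac1{2\mu})8\pi\rho_*$. Hence, for small $\epsilon$,

$$Q\ >\ 8\pi\rho_*-e_0\ \ge\ \frac{4\pi\rho_*}{\mu}\ \ge\ \frac{4\pi}A .$$

By assumption 1, $\int_\Sigma Q>4\pi$ on every cross-section. Since $(W-L)^2>\pi A/3$, condition (4) holds on $[L,W]$ with $q=4\pi/A$ and $\psi=\sin\frac{\pi(l-L)}{W-L}$. Lemma 3(ii) now gives a trapped cross-section. ∎

We next allow the mass per unit length to vary. Let $\operatorname{tr}K=3H$ on $\Omega$, with $H$ of either sign. Let $u$ be the harmonic function that vanishes on $S_0$, is constant on $S_1$, and has outward flux $4\pi$. Choose smooth functions $R(u)>0$ and $\mu(u)$ with

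$$|\nabla u|\le\frac1{R^2},\qquad \Big|J+\frac{\mu}{4\pi}\nabla u\Big|\le\rho-\rho_c. \tag{8}$$

For example, if $\rho_*\ge0$, any $\mu\ge0$ with $\mu|\nabla u|\le4\pi\rho_*$ will do. Then $l=\int_0^uR^2du$ is a radial function, with some range $[0,W]$.

For spherical data with $\rho\ge\rho_c$, equality holds in (8) when $R$ is the areal radius and $\mu=4\pi R^2(\rho-\rho_c-j)$, where $j$ is the radial current. Then $l$ is proper distance and $\int\mu\,dl$ is the quantity $M-P$ of (1).

Put $e=(2\mu-1)/R^2$ and define

$$F''+\tfrac34eF=0,\qquad F(0)=0,\qquad F'(0)=1,\qquad h=\frac{4F'}{3F},\qquad\Theta=h+2H. \tag{9}$$

The function $h$ solves (5) wherever $F\ne0$.

**Theorem 2.** Assume (8).

(a) $F>0$ on $(0,W]$, and every cross-section has a point where $\theta\le\Theta(l)$.

(b) $\Theta(L)<0$ if and only if some Lipschitz $\phi$ with $\phi(0)=0$ satisfies

$$\int_0^L\mu\phi^2dl\ >\ \frac12\int_0^L\phi^2dl+\frac23\int_0^L\big[(R\phi)'\big]^2dl+HR(L)^2\phi(L)^2. \tag{10}$$

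(c) Suppose that $\Theta<0$ on $[L,W]$. Suppose also that on this collar

$$8\pi\rho_*+\tfrac34h^2>\sqrt{h'^2+q^2} \tag{11}$$

for a continuous $q(l)\ge0$ satisfying (4) on $[L,W]$. Then the collar contains a trapped cross-section.

(d) For spherical data with a regular center, take the spherical $R$ and $\mu$ given above. A centered sphere is trapped if and only if (10) holds at that sphere for some choice of centered inner boundary $S_0$. This equivalence needs neither a collar nor an energy condition.

**Proof of Theorem 2.** (a) For $c\ge0$ define $F_c$, $h_c$, $\Theta_c$ by (9), with $\mu-c$ in place of $\mu$. Let $C$ be the set of $c\ge0$ for which $F_c>0$ on $(0,W]$. It is open in $[0,\infty)$ and contains all large $c$.

For $c\in C$, insert $\Theta_c$ into (2). Using $\nabla l=R^2\nabla u$ and (8), we find

$$Q=8\pi\Big[\rho-\rho_c-\Big(J+\frac\mu{4\pi}\nabla u\Big)\cdot\nu\Big]+\tfrac34h_c^2(1-\partial_\nu l)+(1+2c)\,\partial_\nu u\ \ge\ (1+2c)\,\partial_\nu u .$$

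The flux of $\nabla u$ through every cross-section is $4\pi$. Thus Lemma 3 applies whenever $c\in C$ and $c>0$. In particular

$$\Theta_c(W)\ge\min_{S_1}\theta. \tag{12}$$

This makes $C$ closed. To see this, note that a limit of positive solutions $F_c$ is nonnegative and nontrivial, so it has no zero in $(0,W)$. A zero at $W$ would be simple. It would force $\Theta_c(W)\to-\infty$, against (12).

Hence $C=[0,\infty)$. Letting $c\to0$ in Lemma 3(i) proves (a).

(b) With $f=R\phi$, inequality (10) says $I[f]>0$. By (6) this implies $\Theta(L)<0$. Conversely, $I[F]=-\Theta(L)F(L)^2$.

(c) The strict inequalities $\Theta<0$ and (11) persist on the collar for small $c>0$. Since $(\partial_\nu l)^2+|\nabla^\top l|^2\le1$, the Cauchy–Schwarz inequality gives

$$Q\ \ge\ 8\pi\rho_*+\tfrac34h_c^2-|h_c'|\,|\partial_\nu l|\ \ge\ q\,|\nabla^\top l| .$$

Apply Lemma 3(ii).

(d) Let $r$ be proper distance from the center and let $\theta(r)$ be the expansion of the centered spheres. The spherical constraints [1] say that $\theta-2H$ solves (5), with

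$$e=8\pi(\rho-\rho_c-j)-R^{-2}.$$

Thus $f_0=\exp\big(\frac34\int(\theta-2H)\,dr\big)$ solves the linear equation in (9). Regularity at the center gives $f_0\sim\text{const}\cdot r^{3/2}$.

If $S_0$ is the sphere $r=r_0$, then $F$ is a positive multiple of $f_0\int_{r_0}^rf_0^{-2}dr$. Therefore

$$\Theta-\theta=\frac{4}{3f_0^2\int_{r_0}^rf_0^{-2}dr}. \tag{13}$$

This is positive and tends to zero as $r_0\to0$. The argument of (b) completes the proof. ∎

By (d), every trapped sphere found by either theorem of [1] is also found by (10), in all three cosmologies. No asymptotic condition and no condition on ingoing rays is needed. For a spherical ball, the limiting choice $\phi=1$ turns (10) into

$$M-P>\frac L2+\frac23\int_0^L R'^2dl+\frac{HA}{4\pi}.$$

When $H=0$ and $|R'|\le1$, this gives the constant $7/6$ of [2]. It is the freedom in $\phi$ that makes (10) exact.

We now prove the lemmas.

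**Proof of Lemma 1.** We use two published results.

The first concerns a compact data set with $\theta<0$ on its inner boundary and $\theta>0$ on its outer boundary. Such a data set contains a smooth embedded stable surface with $\theta=0$, homologous to the outer boundary. No energy condition is required ([14], Theorems 3.1 and 4.1).

The second states that each component of a stable surface with $\theta=0$ satisfies (3), with $Q=8\pi(\rho-J\cdot\nu)$ [15].

Following [10], apply these to $(g,\tilde K)$ with $\tilde K=K-\frac12\Theta g$. The new expansion is $\theta-\Theta$, and the constraints give

$$8\pi\tilde\rho=8\pi\rho+\tfrac34\Theta^2-\Theta\operatorname{tr}K,\qquad 8\pi\tilde J=8\pi J-\nabla\Theta .$$

So $8\pi(\tilde\rho-\tilde J\cdot\nu)$ is the quantity (2).

Each component of the resulting surface represents $0$ or $\pm[S_1]$ in $H_2(\Omega)$, and the classes add up to $[S_1]$. One component therefore represents $+[S_1]$, and it is a cross-section with the correct normal. Taking $\phi=1$ in (3) and using Gauss–Bonnet gives $\int_\Sigma Q\le4\pi$. ∎

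**Proof of Lemma 2.** The first step follows [5,11]. By (3), the first eigenfunction $v>0$ of $-\Delta+\kappa-Q$ on $\Sigma$ satisfies $-\Delta v+\kappa v\ge Qv$. The metric $v^2g_\Sigma$ therefore has Gauss curvature

$$v^{-2}(\kappa-\Delta\ln v)\ \ge\ v^{-2}\left(Q+|\nabla\ln v|^2\right).$$

Suppose that $\Sigma$ meets both sets. Let $\gamma$ be a shortest curve between them in this metric. It stays in $\{a\le l\le b\}$. Parametrize it by $g$-arclength $s$, starting at $l=a$, and put $\beta=\dot v/v$.

Let $\zeta$ be Lipschitz and vanish at the ends. The second variation of length, for a normal field of length $\sqrt v\,\zeta$ in the new metric, gives

$$\int_\gamma Q\zeta^2ds\ \le\ \int_\gamma\left(\dot\zeta^2+\beta\zeta\dot\zeta-\tfrac34\beta^2\zeta^2\right)ds\ \le\ \frac43\int_\gamma\dot\zeta^2ds. \tag{14}$$

Let $m(s)=\max_{s'\le s}l(\gamma(s'))$. This function is Lipschitz and rises from $a$ to $b$. At almost every point where $\dot m>0$, we have $m=l$ and $\dot m=\dot l\le|\nabla^\top l|\le1$. Elsewhere $\dot m=0$ and $Q\ge0$.

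Thus $Q\ge q(m)\dot m$ and $\dot m^2\le\dot m$ almost everywhere. Putting $\zeta=\psi(m)$ in (14) yields

$$\int_a^bq\psi^2dl\le\frac43\int_a^b\psi'^2dl,$$

which contradicts (4). ∎

**Proof of Lemma 3.** The surfaces parallel to $S_0$ at small distance have uniformly bounded expansion, while $\Theta$ tends to infinity on them. They can therefore serve as $S_-$ in Lemma 1.

(i) If some cross-section had $\theta>\Theta$ everywhere, it could serve as $S_+$. Lemma 1 would then give a cross-section with $\int Q\le4\pi$, contrary to hypothesis.

(ii) Since (4) is strict, rescaling $\psi$ shows that it also holds on $[L,b]$ for some $b<W$. Choose a smooth $\hat\Theta(l)\le\Theta(l)$ that equals $\Theta$ on $(0,b]$ and has $\hat\Theta(W)<\min_{S_1}\theta$.

Lemma 1, with $S_+=S_1$, gives a cross-section $\Sigma$ on which $\theta=\hat\Theta$. It satisfies (3) with the corresponding $\hat Q$, and $\hat Q=Q$ wherever $l\le b$.

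If $\Sigma$ lay in $\{l\le b\}$, we would have $\int_\Sigma Q\le4\pi$, which is excluded. So $\Sigma$ meets $\{l>b\}$. By Lemma 2 it then misses $\{l\le L\}$. Consequently $\theta=\hat\Theta\le\Theta<0$ on all of $\Sigma$. ∎

## III. RANGE OF VALIDITY OF THE CRITERIA

We first check that the hypotheses can be met. Let $\sigma$ be a metric of area $4\pi$ on $S^2$, with Gauss curvature $\kappa_\sigma\ge2/3$. It need have no symmetry. For $\lambda>0$ and $0<\eta<\pi$ put

$$g=dl^2+R^2\sigma,\qquad K=Hg,\qquad R=\sin^2\eta,\qquad l=\frac{\eta-\sin\eta\cos\eta}{\lambda}. \tag{15}$$

Then $R'^2+2RR''=-\lambda^2$, so $8\pi\rho_*=(\kappa_\sigma+\lambda^2)/R^2$.

Every cross-section projects onto $S^2$. Assumption 1 of Theorem 1 therefore holds with $\mu=(1+\lambda^2)/2$. Assumption 2 holds with $A=6\pi$, and with $A=4\pi$ if $\sigma$ is round. Shells of any thickness below $\pi/\lambda$ are available.

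For $\lambda\le0.03$ and $0\le H\le\lambda/7$, assumption 3 and (7) hold with $A=6\pi$ and $L=3/\lambda$. The excess mass per unit length is below $0.501$, about half of what (1) demands.

The same family tests the constants in (7). Take $\sigma$ round, $H=0$, and keep only $\eta\le\pi/2$. The level sets of $l$ now have $\theta\ge0$. Any cross-section has $\theta\ge0$ at a point where $l$ is greatest on it, so none is trapped.

Yet assumptions 1–3 hold with $A=4\pi$ and $L=\pi/(2\lambda)-O(1)$. As $\lambda\to0$,

$$\Big(M-\frac L2\Big)\frac LA\ \to\ \frac{\pi}{32}.$$

So the best coefficient of $A/L$ in (7) lies between $\pi/32$ and $1/5$. The round cylinder with $K=0$ has $\mu=\frac12$, arbitrary length, and no trapped cross-section. Hence **the coefficient $\frac12$ in (7) cannot be lowered**, whatever the coefficient of $A/L$.

Theorem 2(c) also covers balls of uniform density. Take the unit three-sphere with polar distance $r$, and $K=Hg$ with $H\ge0$. Then $8\pi\rho_*=3$. By (13), $h\to2\cot r$ as the inner boundary shrinks, and the strict inequality (11) holds with $q=2.2/(\pi-r)^2$.

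Put $x=\pi-r$ and choose $0<x_0<\pi/2$ with $\cot x_0>H$. On $x_0/15\le x\le x_0$ we have $\Theta<0$. Condition (4) holds there with

$$\psi=\sqrt x\,\sin\frac{\pi\ln(x_0/x)}{\ln15},$$

because $\frac43\big(\frac14+\pi^2/\ln^215\big)<2.2$. By contrast, (1) never holds for these balls, since $M=\frac34r-\frac38\sin2r<r$.

Our criteria differ from (1) in two ways. They use a lower bound on the matter over all directions instead of the total mass, and they require a collar. The next theorem shows that neither change can be undone.

**Theorem 3.** (a) Let $H\ge0$ and $C>0$. There are complete data on $\mathbb R^3$, asymptotic to the flat cosmology, with $K=Hg$, $J=0$ and $\rho\ge\rho_c$, in which no compact domain has trapped boundary. Nevertheless some ball has excess mass

$$M>C\left(L+\frac{HA}{4\pi}\right),$$

where $A$ is the area of its boundary and $L$ is the greatest distance from its center to any of its points.

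(b) There are maximal data on a shell that satisfy (8), and satisfy (10) at the outer boundary, but contain no trapped cross-section.

**Proof of Theorem 3.** (a) We use charged-dust geometries, which Bonnor employed to test the hoop conjecture [16]. Fix $N$ distinct points $x_i$ on the Euclidean unit sphere. Let

$$g=U^2dx^2,\qquad U=1+\sum_{i=1}^N\frac{\epsilon}{\sqrt{|x-x_i|^2+\delta^2}},\qquad\delta=e^{-1/\epsilon},$$

and let $K=Hg$. Then $J=0$. With flat derivatives, $\Delta U<0$ and

$$\rho-\rho_c=-\frac{\Delta U}{4\pi U^3}+\frac{|\nabla U|^2}{8\pi U^4}>0 .$$

Consider the ball $|x|\le3$ as $\epsilon\to0$. On each annulus $\delta/\epsilon\le r=|x-x_i|\le\epsilon^2$, we have $U=(1+o(1))\epsilon/r$ and $|\nabla U|=(1+o(1))\epsilon/r^2$. Hence

$$M\ \ge\ \frac1{8\pi}\int_{|x|\le3}\frac{|\nabla U|^2}{U}\,d^3x\ \ge\ (1+o(1))\,\frac{N\epsilon}2\ln\frac{\epsilon^3}{\delta}\ =\ \frac N2+o(1).$$

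A straight segment from the origin passes close to at most one $x_i$. That point adds at most $2\epsilon\,\mathrm{arsinh}(3/\delta)=2+o(1)$ to its length. So $L\le5+o(1)$, while $A\to36\pi$. The required inequality follows by taking $N>2C(5+9H)$ and then $\epsilon$ small.

It remains to exclude trapped boundaries. Since $\theta=p+2H\ge p$, it suffices to exclude a compact domain whose boundary has $p<0$.

The metric $g$ is a totally geodesic slice of the auxiliary spacetime $-U^{-2}dt^2+U^2dx^2$. This solves the Einstein–Maxwell equations with charged dust of density $-\Delta U/4\pi U^3>0$ [16], so it obeys the null energy condition. Because $U$ is bounded between positive constants, it is globally hyperbolic and null geodesically complete.

Penrose's theorem, in its outer trapped form [17], states that under the null energy condition a compact domain with $\theta<0$ on its boundary, lying in a noncompact Cauchy surface, forces null incompleteness. So no such domain exists.

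(b) Let $g$ be the unit three-sphere, with polar coordinates $(r,n)$, $n\in S^2$. Let $\xi$ be a unit Hopf field, chosen so that $\xi\cdot\partial_r=n_1$, and put

$$K=\epsilon\left(\xi\otimes\xi-\tfrac13g\right).$$

The field $\xi$ is geodesic and divergence free. Hence $\operatorname{tr}K=0$, $J=0$ and $8\pi\rho=3-\epsilon^2/3$.

Take the shell $r_0\le r\le\pi/2+\epsilon^2$. Condition (8) holds with $R=\sin r$ and $\mu=4\pi R^2\rho$. Let $f=\sin^{3/2}r-\sin^{3/2}r_0$. Apply (6) to the solution $2\cot r$ belonging to $\epsilon=0$, and then subtract $\frac13\epsilon^2\int f^2$. This gives

$$\lim_{r_0\to0}I[f]=\left(2-\tfrac29\right)\epsilon^2+O(\epsilon^4).$$

Thus (10) holds at the outer boundary for small $\epsilon$ and suitably small $r_0$.

Suppose that these shells contain trapped cross-sections $\Sigma_\epsilon$ for a sequence $\epsilon\to0$. Let $\pi/2+\epsilon w_\epsilon(n)$ be the largest $r$ at which the ray with direction $n$ meets $\Sigma_\epsilon$. Then $w_\epsilon$ is upper semicontinuous and $w_\epsilon\le\epsilon$.

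At a point of $\Sigma_\epsilon$ with greatest $r$ we have $0>\theta\ge2\cot r-2\epsilon/3$. So $\max w_\epsilon\ge-1/3$. The limit

$$w(n)=\limsup_{\epsilon\to0,\ \tilde n\to n}w_\epsilon(\tilde n)$$

is therefore upper semicontinuous, nonpositive, and not identically $-\infty$.

Put $Y=n_1^2-\frac13$, so that $\Delta Y=-6Y$ on $S^2$. A smooth graph $r=\pi/2+\epsilon\phi$ has

$$\theta=-\epsilon(\Delta\phi+2\phi+Y)+O(\epsilon^2).$$

Suppose that $\phi$ touches $w$ strictly from above at some point. Along a subsequence, the graphs of $\phi$ plus constants tending to zero touch $\Sigma_\epsilon$ from outside, at directions converging to that point. Their expansion is negative at the contact points.

It follows that $\Delta w+2w+Y\ge0$ in the viscosity sense [18]. Since $w\le0$, the function $w-Y/6$ is subharmonic on $S^2$, and hence constant. The inequality then reads $2w\ge0$, so $w=0$. This is impossible, because $Y$ is not constant. ∎

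## IV. DISCUSSION

Sufficient excess mass, present in all directions, produces a future trapped surface without any symmetry. The assumptions of Theorem 1 involve only lengths, areas, a lower bound on the matter and an upper bound on $\operatorname{tr}K$. Nothing is assumed about the curvature of the boundary or about the data outside the shell.

Suppose that the shell surrounds a compact region in an open universe whose large spheres have $\theta>0$. The existence theorem of [14] then places an apparent horizon outside the trapped surface. If the slice is a Cauchy surface and the null energy condition holds, the spacetime is future null incomplete [17].

The nonspherical statement suggested in [1] thus holds in the form of Theorems 1 and 2, and fails for the total mass and the geodesic radius. Each thin throat in Theorem 3(a) carries half a unit of mass per unit length, and arbitrarily many throats fit inside a ball of fixed radius.

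Two quantitative questions remain. We have determined the coefficient of $A/L$ in (7) only to within a factor of about two. We have also shown that the collar cannot be omitted, but not that the thickness we require is the least possible.
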